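\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\GHA}{\textsc{Graphical House Allocation}}
\newcommand{\cw}{\mathsf{cw}}
\newcommand{\ex}{\mathsf{ex}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}

\title{Nested Cuts and Graphical House Allocation on Symmetric Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
In \GHA, $n$ values are placed on the vertices of a graph so as to minimize the total absolute difference across its edges. Hosseini, McGregor, Sengupta, Vaish and Viswanathan showed that the problem is hard to approximate within $n^{2-\eps}$ on connected graphs. They conjectured that it can be solved exactly in polynomial time on complete binary trees.

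We prove that every finite vertex-transitive graph has a single vertex ordering that is optimal, up to an absolute constant factor, for all values at once. Equivalently, the edge-isoperimetric problem has approximately nested solutions on every such graph, whatever its size, degree or automorphism group. This fails by a factor $\Omega(n)$ with just two vertex orbits. Given a transitive group of automorphisms, we also compute an $O(\log n)$-approximate allocation in randomized polynomial time. Finally, we prove the conjecture on complete binary trees, with an $O(n^2\log n)$-time algorithm.
\end{abstract}

\section{Introduction}

An instance of \GHA{} \cite{HPSVV} consists of a graph $G=(V,E)$, whose $n$ vertices are agents, and house values $h_1\le\dots\le h_n$. An allocation gives one house to each agent. Its \emph{envy} is the sum, over all edges, of the absolute difference between the values at the two ends. Equally spaced values give \textsc{Minimum Linear Arrangement}, and two equally frequent values give \textsc{Minimum Bisection}.

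Both special cases have logarithmic approximations, but the general problem does not. Hosseini et al.\ \cite{HMSVV} proved that a ratio of $n^{2-\eps}$ on connected graphs, or $n^{1-\eps}$ on connected graphs of bounded degree, would imply P${}={}$NP. Their algorithms are \emph{value-agnostic}: they order the vertices by looking only at the graph, and then hand out the houses in sorted order. This leaves two questions. On which graphs can one ordering serve all values? And where it cannot do so exactly, as on complete binary trees, can an efficient algorithm make use of the values? The case of complete binary trees is the main open problem of \cite{HMSVV}.

The first question is an old one in another language. An ordering is optimal for all values exactly when each of its prefixes has the smallest edge boundary among sets of its size. Such \emph{nested solutions} are a central subject of discrete isoperimetry \cite{HarperBook}. They exist for hypercubes \cite{Harper}, products of cliques \cite{Lindsey} and certain other products \cite{BKL}. They already fail on large two-dimensional tori, where the optimal sets switch from squares to bands \cite{BL}. We show that vertex-transitivity alone guarantees nested solutions up to a constant factor.

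\subsection{Our Contributions}

Write $\delta(S)$ for the number of edges leaving $S$, and $\delta(k)=\min_{|S|=k}\delta(S)$.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that every finite vertex-transitive graph has an ordering $v_1,\dots,v_n$ with
\[
\delta(\{v_1,\dots,v_k\})\le C\cdot\delta(k)\qquad\text{for all }k.
\]
Hence giving $h_k$ to $v_k$ is a $C$-approximation for every choice of values. The same holds with nonnegative edge weights that are invariant under a transitive group.
\end{theorem}

In particular, on vertex-transitive graphs the classical lower bounds $\max_k\delta(k)$ for cutwidth and $\sum_k\delta(k)$ for linear arrangement are always tight up to an absolute constant. Theorem~\ref{thm:main} says nothing about running time. Its algorithmic version matches the ratio of R\"acke's algorithm for bisection.

\begin{theorem}\label{thm:alg}
Given a graph, generators of a transitive group of its automorphisms, and house values, a randomized polynomial-time algorithm finds an $O(\log n)$-approximate allocation with high probability.
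\end{theorem}

This covers every Cayley graph given with its group. For connected vertex-transitive graphs of bounded degree, the group is not needed (Corollary~\ref{cor:bounded}). In general it can be computed in quasipolynomial time \cite{Babai}.

Call a rooted tree \emph{level-regular} if vertices of equal depth have equally many children, and no vertex has exactly one child. Our last theorem proves Conjecture~6.1 of \cite{HMSVV}.

\begin{theorem}\label{thm:trees}
On level-regular trees, and so on complete binary trees, an optimal allocation can be computed with $O(n^2\log n)$ arithmetic operations.
\end{theorem}

\begin{table}[h]
\centering
\begin{tabular}{|l|l|l|}
\hline
\bf Graph class & \bf Ratio in \cite{HMSVV} & \bf Ratio here\\\hline
Vertex-transitive, value-agnostic & $O(n^2)$ & $O(1)$ (Thm.~\ref{thm:main})\\
Vertex-transitive, polynomial time & $O(n^2)$ & $O(\log n)$, given the group (Thm.~\ref{thm:alg})\\
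Two vertex orbits, value-agnostic & $O(n^2)$ & lower bound $\Omega(n)$ (Prop.~\ref{prop:two})\\
Complete binary trees, polynomial time & $3.5$ & exact (Thm.~\ref{thm:trees})\\\hline
\end{tabular}
\caption{Worst-case ratios on connected graphs.}
\end{table}

The obstacle to Theorem~\ref{thm:main} is that $\delta(k)$ can collapse at special values of $k$, and can do so at many scales. For example, two copies of $K_m$ joined by a perfect matching have $\delta(m)\le m$ but $\delta(\lfloor m/2\rfloor)=\Omega(m^2)$. Section~\ref{sec:blocks} traces such behavior to blocks of imprimitivity. Section~\ref{sec:upper} builds a chain of blocks and orders the graph lexicographically along it. The chain is chosen so that the error from rounding an arbitrary set to a union of blocks is halved at each level, which keeps the losses from accumulating. Section~\ref{sec:trees}, on trees, can be read independently.

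\subsection{Other Related Work}

The closest result that we know is due to Mukherjee \cite{Mukherjee}, and concerns \emph{infinite} vertex-transitive graphs. There the vertex-isoperimetric profile is within a constant factor of a monotone function, and any finite set can be ordered so that no prefix has much larger boundary than the set itself. Nested near-minimizers follow. Our Corollary~\ref{cor:bounded} is a finite counterpart of this. For edge boundaries, the example above shows that neither property holds with constants independent of the degree, and Theorem~\ref{thm:main} has to do without them.

Steinerberger \cite{Steinerberger} asked which graphs admit a rearrangement satisfying a P\'olya--Szeg\H{o} inequality $\|\nabla f^*\|_p\le c_p\|\nabla f\|_p$, and related the case $p=1$ to nested solutions. Theorem~\ref{thm:main} gives an absolute $c_1$ for all finite vertex-transitive graphs. Inamdar, Jain and Pandey \cite{IJP} give exact algorithms for \GHA{} with general valuations; on trees, these take exponential time when the houses are all distinct.

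Several of our tools adapt known ideas. Blocks arise from minimum cuts in Mader's theory of atoms \cite{Mader}. Averaging over translates is used by Babai and Szegedy \cite{BS}, and Lemma~\ref{lem:cut} is the rounding of Kleinberg and Tardos \cite{KT}. That a slowly growing transitive graph resembles a line or a ring is shown in \cite{DM,BFT}; we prove the version we need from scratch. Our search for blocks is modeled on Karger's contraction algorithm \cite{Karger}. Compression is a standard method \cite{HarperBook}, applied to vertex boundaries in complete trees in \cite{BMMR}. Our exchange argument on trees is a relative of the local median property of \cite{HPSVV}.

\section{Model and Preliminaries}\label{sec:prelim}

We allow symmetric edge weights $w\ge0$. A \emph{layout} is an ordering $v_1,\dots,v_n$ of $V$, identified with the allocation that gives $h_k$ to $v_k$. Counting the edges that span each interval $[h_k,h_{k+1}]$ shows that its envy is
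\begin{equation}\label{eq:envy}
\sum_{k=1}^{n-1}(h_{k+1}-h_k)\,\delta(\{v_1,\dots,v_k\}).
\end{equation}
So a layout whose prefixes all have boundary at most $C\delta(k)$ is a $C$-approximation.

For $S\subseteq X$, let $\delta_X(S)=w(S,X\setminus S)$, so that $\delta=\delta_V$. Define the \emph{sparsity} and the inner \emph{expansion} by
\[
\phi(S)=\frac{\delta(S)}{|S|},\qquad
\ex(X)=\min_{S\subseteq X,\ 0<|S|\le|X|/2}\frac{\delta_X(S)}{|S|}.
\]
The \emph{width} of an ordered partition $(X_1,\dots,X_r)$ of $X$ is $\max_i\delta_X(X_1\cup\dots\cup X_i)$. The \emph{cutwidth} $\cw(X)$ is the least width of an ordered partition into singletons. Restricting a partition to a subset does not increase its width. If a partition has width $a$, and we refine each part by a partition of width at most $b$, the result has width at most $a+b$.

A \emph{transitive graph} is a finite weighted graph together with a finite group $\Gamma$ that acts transitively on $V$ and preserves $w$. Its \emph{degree} is the total weight at a vertex. The \emph{translates} of $F$ are the sets $gF$ with $g\in\Gamma$. An ordered partition is \emph{$F$-fine} if each part lies in a translate of $F$. Thus an $F$-fine partition of $X$ of width $a$ gives $\cw(X)\le a+\cw(F)$.

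A \emph{block} is a nonempty set $K$ whose translates are pairwise equal or disjoint. A nonempty intersection of blocks is a block. The stabilizer of $K$ acts transitively on $K$. Hence every vertex of $K$ sends weight exactly $\phi(K)$ out of $K$, and $K$ induces a transitive graph, whose blocks are the blocks contained in $K$. If $K'\subsetneq K$ are blocks, then $K$ is a union of translates of $K'$. So $|K'|\le|K|/2$ and
\begin{equation}\label{eq:sub}
\delta(K')=\delta_K(K')+\phi(K)|K'|\le\delta_K(K')+\delta(K)/2.
\end{equation}
Contracting every translate of $K$, adding parallel weights and deleting loops, gives a transitive \emph{quotient} $G/K$.

The following is used only for our polynomial-time approximations.

\begin{fact}\label{fact:approx}
Suppose the weights are polynomially bounded integers. In polynomial time one can find \emph{(i)} for any $t\le n/2$, a set of size $t$ and boundary at most $\alpha\delta(t)$, and \emph{(ii)} a layout of width at most $\gamma\,\cw(V)$, where $\alpha,\gamma=O(\log n)$.
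\end{fact}

Part (i) is R\"acke's $O(\log n)$-approximation for minimum bisection \cite{Racke}, applied after adding a disjoint, heavily weighted clique on $n-2t$ vertices. Part (ii) is Anand's $O(\log n)$-approximation for cutwidth \cite[Theorem~1.1]{Anand}, applied after replacing weights by subdivided parallel edges. Using the earlier algorithm of \cite{BKS} instead would give the ratio $\log^{1+o(1)}n$ in Theorem~\ref{thm:alg}.

\section{From Small Cuts to Blocks}\label{sec:blocks}

Throughout this section, $G$ is a transitive graph. Our goal is the following statement, which says that only a block can prevent a set with small boundary from having small cutwidth.

\begin{proposition}\label{prop:block}
There is an absolute constant $C_0\ge1$ with the following property. If $0<|F|\le n/2$, there is a block $K\ne V$ with $\delta(K)\le C_0\delta(F)$ such that every set $X$ with $|X|\ge|F|$ has a $K$-fine partition of width at most $C_0|X|\phi(F)$.
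\end{proposition}

\subsection{Random Translates}

Fix a nonempty set $F$. For uniformly random $g\in\Gamma$, put
\[
d(x,y)=\Pr[y\notin gF\mid x\in gF]=\frac{n}{2|F|}\Pr[gF\text{ separates $x$ from $y$}].
\]
The second expression shows that $d$ is a $\Gamma$-invariant pseudometric. The sums below do not depend on $x$, and averaging over $x$ gives
\begin{equation}\label{eq:d}
\sum_y w(x,y)d(x,y)=\phi(F),\qquad \sum_y(1-d(x,y))=|F|.
\end{equation}

\begin{lemma}\label{lem:cut}
Every set $X$ has an $F$-fine partition of width at most $|X|\phi(F)$. Consequently, if $F$ has a $K$-fine partition of width $a$, then $X$ has one of width at most $|X|\phi(F)+a$.
\end{lemma}
\begin{proof}
Draw independent random translates of $F$, and assign each vertex to the first one containing it. Two vertices are separated exactly when the first translate containing either of them contains only one. This has probability at most $2d(x,y)$. By \eqref{eq:d}, the expected total weight between parts of $X$ is at most $|X|\phi(F)$. The second claim follows by refinement.
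\end{proof}

Given $\eps>0$, let $R$ be the auxiliary unweighted graph that joins distinct $x,y$ when $d(x,y)\le\eps$. Let $\rho$ be its graph distance, and let $\beta(r)$ be the size of a $\rho$-ball of radius $r$. By \eqref{eq:d},
\begin{equation}\label{eq:long}
\sum_{y:\ \rho(x,y)>1}w(x,y)\le\phi(F)/\eps\qquad\text{for every }x.
\end{equation}

\subsection{When $R$ Resembles a Line}

\begin{lemma}\label{lem:line}
Let $s\ge3$ be an integer, and let $x_{-1000},\dots,x_{1000}$ satisfy $\rho(x_i,x_j)=s|i-j|$. Put $o=x_0$ and $U=\{y:\rho(o,y)\le1000s\}$. Suppose every vertex of $U$ is at $\rho$-distance less than $s$ from some $x_j$. Then there are a block $K$, a set $Z\subseteq U$ with $|Z|\ge\beta(1)$, and an ordered partition of $Z$ into translates of $K$, such that every union $Y$ of consecutive parts satisfies
\[
\delta(Y)\le\frac{3|U|^2\phi(F)}{\eps\beta(1)}.
\]
\end{lemma}
\begin{proof}
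We turn the rough position along the line into a coordinate that $\Gamma$ respects exactly.

Let $\lambda=\rho/s$ and $N(y,r)=\{z:\lambda(y,z)\le r\}$. For $y\in U$, choose an index $p(y)$ with $\lambda(y,x_{p(y)})<1$. Then $p(x_j)=j$, and
\begin{equation}\label{eq:chart}
\bigl|\lambda(y,z)-|p(y)-p(z)|\bigr|\le2\qquad(y,z\in U).
\end{equation}
Call $y\in U$ \emph{central} if $|p(y)|\le400$. Put $\chi(y,z)=\min\{1,d(y,N(z,6))/\eps\}$. This function is $\Gamma$-invariant, and is $(1/\eps)$-Lipschitz in $y$ with respect to $d$. It equals $0$ when $\lambda(y,z)\le6$, and $1$ when $\lambda(y,z)\ge7$. For $y,z\in U$, define
\[
\sigma(y,z)=\sgn(p(y)-p(z))\,\chi(y,z),\qquad u(y)=\sum_{z\in U}\sigma(y,z).
\]
Note that $\chi(y,z)=1$ whenever $|p(y)-p(z)|\ge9$. We establish three properties of $u$.

\medskip\noindent\textbf{(a)} \emph{If $y,y'\in U$ are adjacent in $R$, then $|u(y)-u(y')|\le|U|\,d(y,y')/\eps$.}

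If $\chi(y,z)\neq0$, then $|p(y)-p(z)|>4$, while $|p(y)-p(y')|\le3$. So $\sigma(y,z)$ and $\sigma(y',z)$ never have opposite signs, and they differ by $|\chi(y,z)-\chi(y',z)|\le d(y,y')/\eps$.

\medskip\noindent\textbf{(b)} \emph{If $p(y')\ge p(y)+24$, then $u(y')\ge u(y)+2\beta(1)$.}

Every $z\in U$ has $\sigma(y',z)=1$ or $\sigma(y,z)=-1$. Both hold for the $\beta(1)$ vertices within $\rho$-distance $1$ of $x_{p(y)+12}$, all of which lie in $U$.

\medskip\noindent\textbf{(c)} \emph{If $go$ is central, then $u(gy)-u(go)=\pm(u(y)-u(o))$ for all $y\in N(o,100)$, with a sign that depends only on $g$.}

A vertex of $U$ outside $N(go,120)$ contributes equally to $u(gy)$ and $u(go)$, by \eqref{eq:chart}. Hence
\begin{equation}\label{eq:local}
u(gy)-u(go)=\sum_{z\in N(o,120)}\bigl(\sigma(gy,gz)-\sigma(go,gz)\bigr).
\end{equation}
The map $p'=p\circ g$ is defined on $N(o,200)$ and satisfies \eqref{eq:chart} there. So for $z\in N(o,120)$, the number $p'(z)-p'(x_{200})$ has a constant sign $\kappa_g$, and is within $2$ of $\kappa_g\lambda(z,x_{200})$. For $v,z\in N(o,120)$ with $\chi(v,z)\ne0$ we have $|p'(v)-p'(z)|>4$. Therefore, for all $v,z\in N(o,120)$,
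\[
\sigma(gv,gz)=\kappa_g\sgn\bigl(\lambda(v,x_{200})-\lambda(z,x_{200})\bigr)\chi(v,z).
\]
Thus \eqref{eq:local} depends on $g$ only through the factor $\kappa_g$. Comparing with the identity element proves (c).

\medskip\noindent\textbf{The block.}
Call the nonempty level sets of $u$ \emph{fibers}, and order them by value. Let $y$ be central. Applying (b) with $x_{p(y)\pm24}$ shows that the fiber of $y$ has a neighboring fiber on each side, and that all three lie in $N(y,50)$. By (c), any $g$ with $go=y$ carries the three fibers around $o$ to the three around $y$. It preserves the gaps between their values, possibly in reverse order. So there are $a\ge b>0$ such that every central vertex has gap $a$ on one side and gap $b$ on the other.

Let $K(y)$ be the fiber of $y$, together with the fiber across the gap $b$ if $b<a$. Put $K=K(o)$. Then $gK=K(go)$ whenever $go$ is central. Also, every $y\in K$ is central and has $K(y)=K$. Hence $go\in K$ implies $gK=K$, which by transitivity makes $K$ a block.

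Let $Z$ be the union of the sets $K(y)$ over all $y$ with $u(x_{-30})\le u(y)\le u(x_{30})$. By (b), these $y$ have $|p(y)|<54$, and they include $o$ and all its $R$-neighbors. So all vertices of $Z$ are central, and $|Z|\ge\beta(1)$. The set $Z$ is a run of consecutive fibers. It splits into some number $t$ of translates of $K$, which we order by $u$. Each spans a $u$-interval of length less than $a$ and has a gap $a$ on both sides. Thus $2ta\ge u(x_{30})-u(x_{-30})\ge2\beta(1)$, and so
\[
|K|/a\le t|K|/\beta(1)\le|U|/\beta(1).
\]

\noindent\textbf{The cuts.}
Let $Y$ be a union of consecutive parts, and consider an $R$-edge $yy'$ with $y\in Y$ and $y'\notin Y$. Then $y'\in U$, and $u(y')$ lies beyond one of the two ends of $u(Y)$. If $y$ is in the $i$-th part counted from that end, then $|u(y')-u(y)|\ge ia$. By (c), (a) and \eqref{eq:d}, the total weight of these pairs is at most
\[
2|K|\sum_{i\ge1}\ \sum_{\substack{z:\ \rho(o,z)=1\\|u(z)-u(o)|\ge ia}}w(o,z)
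\le\frac{2|K|}{a}\sum_{z:\ \rho(o,z)=1}w(o,z)|u(z)-u(o)|
\le\frac{2|U|^2\phi(F)}{\eps\beta(1)}.
\]
By \eqref{eq:long}, all other pairs contribute at most $|U|\phi(F)/\eps$ to $\delta(Y)$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:block}}

Put $s_i=3\cdot2001^i$ and $r_i=(s_i-1)/2$, so that $r_0=1$ and $r_{i+1}=1000s_i+r_i$. For a positive integer $I$, set
\[
L=r_I,\qquad\eps=\frac1{8L},\qquad Q=2002^I,\qquad M=1+\lceil\eps^{-1}\ln Q\rceil.
\]
Since $M=O(I\cdot2001^I)$, we can fix $I$ so that $54M\le Q$. All of these are now absolute constants.

We show by induction on $|F|$ that, for a large enough absolute constant $c$, there is a block $K\neq V$ with $\delta(K)\le c\delta(F)$ and a $K$-fine partition of $F$ of width at most $c\delta(F)$. By Lemma~\ref{lem:cut}, this gives the proposition with $C_0=c+1$.

Vertices at $\rho$-distance at most $2L$ have $d$-distance at most $1/4$. So \eqref{eq:d} gives
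\begin{equation}\label{eq:ball}
\beta(2L)\le4|F|/3<n.
\end{equation}

\noindent\textbf{Case 1: the components of $R$ have diameter at most $2L$.}
Let $K$ be a component. It is a block, and $K\ne V$ by \eqref{eq:ball}. By \eqref{eq:long}, $\delta(K)\le4\delta(F)/(3\eps)$, and partitioning $F$ by components has width at most $\delta(F)/\eps$.

\medskip\noindent\textbf{Case 2: $\beta(1)\le2|F|/Q$.}
Let $Y$ be the intersection of $M$ independent random translates of $F$, and fix a vertex $o$. By \eqref{eq:d},
\[
\mathbb E\bigl[|Y|\bigm|o\in Y\bigr]=\sum_y(1-d(o,y))^M\le\beta(1)+e^{-\eps(M-1)}|F|\le3|F|/Q.
\]
The law of $Y$ is $\Gamma$-invariant, and $\sum_{x\in Y}\phi(Y)=\sum_{x\in Y}w(x,V\setminus Y)$. Hence
\[
\mathbb E[\phi(Y)\mid o\in Y]=\mathbb E[w(o,V\setminus Y)\mid o\in Y]\le\sum_yw(o,y)\,M\,d(o,y)=M\phi(F).
\]
By Markov's inequality, some nonempty $F'$ has $|F'|\le9|F|/Q<|F|$ and $\phi(F')\le3M\phi(F)$. In particular, $\delta(F')\le\delta(F)/2$. Take the block $K$ that induction gives for $F'$. By Lemma~\ref{lem:cut}, $F$ has a $K$-fine partition of width at most $(3M+c/2)\delta(F)$. This suffices when $c\ge6M$.

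\medskip\noindent\textbf{Case 3: neither of the above.}
Now $R$ contains a shortest path of length $2L$; let $o$ be its midpoint. By \eqref{eq:ball}, $\beta(r_I)<Q\beta(r_0)$, so some $i<I$ has $\beta(r_{i+1})<2002\,\beta(r_i)$. For $|j|\le1000$, let $x_j$ be the vertex of the path at signed distance $js_i$ from $o$.

The $2001$ balls of radius $r_i$ around the $x_j$ are disjoint, and lie in the ball of radius $r_{i+1}$ around $o$. There is no room for one more. So every vertex within distance $1000s_i$ of $o$ is at distance less than $s_i$ from some $x_j$, and Lemma~\ref{lem:line} applies with $s=s_i$.

Here $|U|\le4|F|/3<n$ and $|Z|\ge\beta(1)>2|F|/Q$. Therefore $K\ne V$, and $\delta(K)$, $\delta(Z)$ and the width of the partition of $Z$ are all $O(\delta(F))$. It follows that $\phi(Z)=O(\phi(F))$. Applying Lemma~\ref{lem:cut} to the translates of $Z$ gives a $K$-fine partition of $F$ of width $O(\delta(F))$.

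The constants in Cases 1 and 3 do not depend on $c$, so the induction closes.\qed

\section{Upper Bounds}\label{sec:upper}

\subsection{Tame Graphs}

We first treat graphs in which blocks cause no trouble.

\begin{definition}
A connected transitive graph with $n\ge2$ is \emph{$\tau$-tame} if $\cw(X)\le\tau|X|\phi(F)$ for all sets $X,F$ with $0<|F|\le\min\{|X|,n/2\}$.
\end{definition}

\begin{lemma}\label{lem:tame}
Let $G$ be $\tau$-tame. Given approximation algorithms with ratios $\alpha,\gamma$ for the two problems in Fact~\ref{fact:approx}, one can construct in polynomial time a layout with the following property. For every $k$, and all sets $Y_1,\dots,Y_r$ of size at most $n/2$ with $\sum_i|Y_i|\ge\min\{k,n-k\}$,
\[
\delta(\{v_1,\dots,v_k\})\le192(\alpha+\gamma\tau)\sum_i\delta(Y_i).
\]
In particular, such a layout exists with $\alpha=\gamma=1$.
\end{lemma}
\begin{proof}
Let $\theta=\alpha+\gamma\tau$. For $1\le t\le n/2$, find a set $X_t$ of size $t$ with $\delta(X_t)\le\alpha\delta(t)$. Put $X_n=V$. Order each of these sets with width at most $\gamma\,\cw(X_t)$, and let $W_t>0$ be the largest boundary in $G$ of a prefix of $X_t$. By tameness,
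\[
W_t\le\theta\,\delta(t)\quad(t\le n/2),\qquad W_n\le\theta n\,\ex(V).
\]

For each integer $i\ge\log_2\min_tW_t$, let $Z_i$ be the largest $X_t$ with $W_t\le2^i$. Process these sets in increasing order of $i$, until $Z_i=V$. At stage $i$, list the vertices of $Z_i$ not yet placed, in the order of $Z_i$. Put an initial part of the list in the leftmost free positions and the rest in the rightmost free positions, keeping their order. Choose the split so that the numbers of filled positions at the two ends differ by at most one.

Suppose $t\ge2k$, and let $i=\lceil\log_2W_t\rceil$. After stage $i$, the first $k$ and the last $k$ positions are filled. Each of these two vertex sets is a Boolean combination of at most three prefixes of each $Z_j$ with $j\le i$. Its boundary is therefore at most $3\sum_{j\le i}2^j\le12W_t$.

It remains to show that if $1\le k\le n/2$ and $\sum|Y_i|\ge k$, then some $t\ge2k$ has $W_t\le16\theta c$, where $c=\sum\delta(Y_i)$. If some $|Y_i|\ge n/4$, then $n\,\ex(V)\le4c$, and we take $t=n$.

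Otherwise, build a set $Z$ by adding translates one at a time, using each $Y_i$ up to four times. While $|Z|\le n/2$, averaging gives a translate of $Y_i$ that adds at least $|Y_i|/2$ vertices. So we reach $|Z|\ge\min\{2k,n/4\}$, and we stop the first time this happens. Then $|Z|\le n/2$ and $\delta(Z)\le4c$. If $|Z|\ge2k$, take $t=|Z|$. If not, then $|Z|\ge n/4$, so $n\,\ex(V)\le16c$, and we take $t=n$.
\end{proof}

\begin{corollary}\label{cor:bounded}
A connected unweighted vertex-transitive graph of degree $\Delta\ge1$ is $O(\Delta)$-tame. Such graphs have a polynomial-time value-agnostic $O(\Delta\log n)$-approximation that does not use the group.
\end{corollary}
\begin{proof}
Every block $K\neq V$ has $\phi(K)\ge1$, so $\cw(K)\le\Delta|K|\le\Delta\delta(K)$. Proposition~\ref{prop:block} now gives tameness. Apply Lemma~\ref{lem:tame} with $Y_1$ an optimal set of size $\min\{k,n-k\}$.
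\end{proof}

\subsection{Finding a Tame Block}

A general transitive graph is not tame, but it contains a tame block. We need this block to expand well even after a reweighting that divides the degree by four. That factor is what will make the rounding errors shrink. Starred quantities refer to the weights $w^*$.

\begin{lemma}\label{lem:step}
Let $C_1=4C_0$. There is an absolute constant $\tau$ such that every connected transitive graph with $n\ge2$ and degree $D$ has a block $B$ with $|B|\ge2$, and $\Gamma$-invariant weights $w^*\le C_1w$ of degree at most $D/4$, for which
\begin{enumerate}
\item[(i)] $\ex^*(B)\ge\phi(B)$, and
\item[(ii)] the graph induced on $B$, with the weights $w$, is $\tau$-tame.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\eta=1/(8C_1)$. Among the blocks $A$ with $\phi(A)\le\eta D$, choose one that maximizes $e=\ex(A)$. The block $V$ is a candidate, and singletons are not.

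Put $w^*=\eta w$ on pairs inside a translate of $A$, and $w^*=C_1w$ on all other pairs. The degree of $w^*$ is at most $\eta D+C_1\eta D\le D/4$. Let $B$ be a smallest block with $|B|\ge2$ that satisfies (i); again, $V$ is a candidate. The graph on $B$ is connected, since either $B=V$ or $\ex^*(B)\ge\phi(B)>0$. We prove tameness in three steps.

\medskip\noindent\textbf{Step 1: blocks that are not unions of translates of $A$.}
We first show by induction that every block $K$ satisfies
\begin{equation}\label{eq:crude}
\cw(K)\le\eta^{-1}\bigl(\delta(K)+4C_0e|K|\bigr).
\end{equation}
If $\phi(K)>\eta D$, then $\cw(K)\le D|K|\le\delta(K)/\eta$. Otherwise $\ex(K)\le e$. Apply Proposition~\ref{prop:block} inside $K$, to a set attaining $\ex(K)$. It gives a block $K'\subsetneq K$ with $\delta_K(K')\le C_0e|K|$ and $\cw(K)\le C_0e|K|+\cw(K')$. The induction hypothesis, \eqref{eq:sub} and $|K'|\le|K|/2$ now give \eqref{eq:crude}.

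Suppose $K$ is not a union of translates of $A$. Then some translate $A'$ meets $K$ in a proper sub-block of $A'$, which has at most half its size. This sub-block sends weight at least $e$ per vertex to $A'\setminus K$, so $\phi(K)\ge e$. By \eqref{eq:crude},
\begin{equation}\label{eq:cross}
\cw(K)\le\Lambda_1\delta(K),\qquad\text{where }\Lambda_1=(1+4C_0)/\eta.
\end{equation}

\noindent\textbf{Step 2: proper sub-blocks of $B$.}
Let $\Lambda=4C_0/\eta+\Lambda_1(1+C_0/\eta)$. We show by induction that $\cw(K)\le\Lambda\delta(K)$ for every block $K\subsetneq B$. This is clear for singletons. Otherwise, the minimality of $B$ gives $\ex^*(K)<\phi(K)$. Apply Proposition~\ref{prop:block} inside $K$ with the weights $w^*$. We get a block $K'\subsetneq K$ with $\delta_K^*(K')\le C_0\delta(K)$, and a $K'$-fine partition of $K$ of $w^*$-width at most $C_0\delta(K)$. Since $w\le w^*/\eta$,
\[
\cw(K)\le(C_0/\eta)\,\delta(K)+\cw(K').
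\]
If $K'$ is a union of translates of $A$, then $\delta_K(K')=\delta^*_K(K')/C_1\le\delta(K)/4$. So $\delta(K')\le\frac34\delta(K)$ by \eqref{eq:sub}, and induction gives $\cw(K')\le\frac34\Lambda\delta(K)$. If it is not, then \eqref{eq:cross} and \eqref{eq:sub} give $\cw(K')\le\Lambda_1(1+C_0/\eta)\delta(K)$. In both cases $\cw(K)\le\Lambda\delta(K)$.

\medskip\noindent\textbf{Step 3: tameness.}
Let $X,F\subseteq B$ with $0<|F|\le\min\{|X|,|B|/2\}$. Proposition~\ref{prop:block}, applied inside $B$ with the weights $w$, gives a block $K\subsetneq B$ with
\[
\delta_B(K)\le C_0\delta_B(F),\qquad\cw(X)\le C_0|X|\delta_B(F)/|F|+\cw(K).
\]
By (i), $\phi(B)|K|\le\delta^*_B(K)\le C_1\delta_B(K)$. So $\delta(K)\le(1+C_1)C_0\delta_B(F)$ by \eqref{eq:sub}. Step 2 gives (ii) with $\tau=C_0+\Lambda(1+C_1)C_0$.
\end{proof}

\subsection{All Vertex-Transitive Graphs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
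Fix a vertex $o$. We build blocks
\[
\{o\}=B_0\subsetneq B_1\subsetneq\dots\subsetneq B_m,
\]
where $B_m$ is the connected component of $o$. Given $B_{j-1}$, apply Lemma~\ref{lem:step} to the quotient of this component by $B_{j-1}$. Let $B_j$ be the preimage of the resulting block, translated to contain $o$. Write $n_j=|B_j|$ and $\phi_j=\phi(B_j)$. The graph $G_j=G[B_j]/B_{j-1}$ is $\tau$-tame and has $q_j=n_j/n_{j-1}$ vertices.

\medskip\noindent\textbf{The layout.}
Order the components of $G$ arbitrarily. For $j=m,\dots,1$, order the translates of $B_{j-1}$ inside each translate of $B_j$ by a copy of the layout that Lemma~\ref{lem:tame} gives for $G_j$.

\medskip\noindent\textbf{Edge classes.}
An edge has \emph{class $j$} if $j$ is the least index such that a translate of $B_j$ contains both its ends. Let $\delta_j$ count only edges of class $j$, so that $\delta=\sum_j\delta_j$. These edges have weight at most $\phi_{j-1}$ at each vertex.

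The $j$-th application of Lemma~\ref{lem:step} is to a graph of degree $n_{j-1}\phi_{j-1}$, in which the chosen block has sparsity $n_{j-1}\phi_j$. Multiply each class-$j$ edge by the factor $w^*/w$ of its image there, and let $\delta_j^*\le C_1\delta_j$ be the resulting cut function. The new weights are $\Gamma$-invariant, so they total at most $\phi_{j-1}/4$ at each vertex. Part (i) of the lemma says that
\begin{equation}\label{eq:exp}
\delta^*_j(Y)\ge\phi_j|Y|
\end{equation}
whenever $Y$ is a union of translates of $B_{j-1}$ filling at most half of one translate of $B_j$. Taking $Y=B_{j-1}$ shows that $\phi_j\le\phi_{j-1}/4$.

\medskip\noindent\textbf{Rounding errors.}
Let $S$ be any set of size $k$. Let $S_j$ be a union of translates of $B_j$ that minimizes $e_j=|S\mathbin\triangle S_j|$, and put $T_j=\phi_je_j$. Note that $T_0=0$. In each translate of $B_j$, the set $S_{j-1}$ has a smaller side; call these sides $Y_1,Y_2,\dots$. Rounding $S_{j-1}$ by majority shows that $e_j\le e_{j-1}+\sum_i|Y_i|$. By \eqref{eq:exp},
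\[
T_j\le\phi_je_{j-1}+\delta_j^*(S_{j-1})
\le\frac{T_{j-1}}4+\delta_j^*(S)+\frac{T_{j-1}}4
\le\frac{T_{j-1}}2+C_1\delta_j(S).
\]
Summing over $j$ gives
\begin{equation}\label{eq:errors}
\sum_jT_j\le2C_1\delta(S).
\end{equation}

\noindent\textbf{The prefixes.}
Let $P_k$ be the prefix of size $k$. Fix $j$, and let $k'=|S_{j-1}|$. Since $|k-k'|\le e_{j-1}$,
\[
\delta_j(P_k)\le\delta_j(P_{k'})+T_{j-1}.
\]
The set $P_{k'}$ consists of whole translates of $B_j$, followed by the first $a$ translates of $B_{j-1}$ in the next one, where $a=(k'/n_{j-1})\bmod q_j$. So $\delta_j(P_{k'})$ is the boundary of the prefix of size $a$ in $G_j$.

A signed sum of the numbers $|Y_i|/n_{j-1}$ is congruent to $a$ modulo $q_j$. Their total is therefore at least $\min\{a,q_j-a\}$. View each $Y_i$ as a subset of $G_j$, and put $C_2=192(\alpha+\gamma\tau)$. Lemma~\ref{lem:tame} gives
\[
\delta_j(P_{k'})\le C_2\,\delta_j(S_{j-1})\le C_2\bigl(\delta_j(S)+T_{j-1}\bigr).
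\]
Summing over $j$ and using \eqref{eq:errors}, we obtain
\begin{equation}\label{eq:final}
\delta(P_k)\le\bigl(C_2+2C_1(C_2+1)\bigr)\delta(S)=O(\alpha+\gamma)\,\delta(S).
\end{equation}
Taking $\alpha=\gamma=1$ proves the theorem.
\end{proof}

The hypothesis cannot be relaxed to a bounded number of orbits.

\begin{proposition}\label{prop:two}
There are arbitrarily large connected graphs with two vertex orbits on which every layout has a prefix $P$ with $\delta(P)\ge(n/15)\,\delta(|P|)>0$.
\end{proposition}
\begin{proof}
Join cliques $A$ and $B$, of sizes $2m$ and $3m$, by $m$ vertex-disjoint copies of $K_{2,3}$. Then $\delta(2m)=\delta(3m)\le6m$. Let $P\subset P'$ be the prefixes of sizes $2m$ and $3m$. If $|P\cap A|\le m$, then $P$ contains between $m$ and $2m$ vertices of $B$. Otherwise $P'$ does. That prefix cuts at least $2m^2$ edges.
\end{proof}

\subsection{A Polynomial-Time Algorithm}

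The blocks $B_j$ were defined through expansion, which is hard to compute. We find them by guessing.

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
One trial runs as follows. Start with $K=\{o\}$. While some edge leaves $K$, choose such an edge uniformly at random, mark its entire $\Gamma$-orbit, and replace $K$ by the component of $o$ in the marked graph. Orbits can be computed from the generators by graph search. Each $K$ is a connected block, and its translates are the marked components. Its size at least doubles at each step, so there are at most $\log_2n$ steps.

Keep the first and last blocks, and keep each of the others independently with probability $1/2$. From this chain, build a layout as in the proof of Theorem~\ref{thm:main}, using Lemma~\ref{lem:tame} and Fact~\ref{fact:approx}. The construction takes polynomial time whether or not the quotients are tame.

We bound the probability that the chain is $B_0,\dots,B_m$. Suppose that currently $B_{j-1}\subseteq K\subsetneq B_j$. Exactly $\phi_j|K|$ edges go from $K$ to $V\setminus B_j$. By \eqref{eq:exp}, at least $\phi_j|K|/C_1$ edges go from $K$ to $B_j\setminus K$. So with probability at least $1/(1+C_1)$, the chosen edge lies in $B_j$. Every marked edge then lies in a translate of $B_j$, so the next block is still contained in $B_j$. If this happens at every step, the process visits every $B_j$.

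A trial therefore produces the right chain with probability at least $(2+2C_1)^{-\log_2n}=n^{-O(1)}$. By \eqref{eq:final}, its layout is then an $O(\log n)$-approximation for all values. Run polynomially many trials, and return the layout of least envy.
\end{proof}

\section{Complete Binary Trees}\label{sec:trees}

Consider a level-regular tree, drawn in the plane, with levels $L_0,\dots,L_\ell$. Each vertex of $L_{i-1}$ has $b_i\ge2$ children. Each vertex of $L_i$ has $m_i=b_{i+1}\cdots b_\ell$ leaves in its subtree. For a layout, let $x_i(t)$ be the number of vertices of $L_i$ among $v_1,\dots,v_t$, and put $y_i(t)=x_i(t)-b_ix_{i-1}(t)$. Call a layout \emph{compressed} if it lists each level from left to right.

Among the edges between $L_{i-1}$ and $L_i$, exactly $b_ix_{i-1}(t)$ have their upper end in the prefix of size $t$, and $x_i(t)$ have their lower end in it. So this prefix cuts at least $|y_i(t)|$ of them, with equality in a compressed layout. Sorting each level within the positions that it occupies leaves all $x_i(t)$ unchanged. By \eqref{eq:envy}, some optimal layout is therefore compressed. This remains true if edges carry weights that depend only on their level.

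It remains to decide how to interleave the levels. We show that they can be filled at almost the same pace.

\begin{lemma}\label{lem:pace}
Some optimal layout is compressed and satisfies
\begin{equation}\label{eq:pace}
|x_i(t)-x_\ell(t)/m_i|<1\qquad\text{for all $i$ and $t$}.
\end{equation}
\end{lemma}
\begin{proof}
For $0<\eps<1$, replace $h_t$ by $h_t+\eps t$, so that the values are distinct. Put $c_i=1-\eps3^{-i}$ for $0\le i\le\ell$, and give weight $c_i$ to the edges between $L_{i-1}$ and $L_i$. Then
\begin{equation}\label{eq:c}
c_{i-1}+c_\ell-2c_i=-\eps(3^{-i}+3^{-\ell})<0\qquad(1\le i\le\ell).
\end{equation}
We show that every compressed optimum of the perturbed instance satisfies \eqref{eq:pace}. Since there are finitely many layouts, letting $\eps\to0$ then proves the lemma.

Call $t$ a \emph{checkpoint} if $t\in\{0,n\}$, or if one of $v_t,v_{t+1}$ is a leaf. We claim that $|y_i(t)|\le b_i-1$ at every checkpoint. This is clear for $t\in\{0,n\}$. Otherwise, let $z\in\{v_t,v_{t+1}\}$ be a leaf, and suppose $y_i(t)\ge b_i$. Then the leftmost vertex $v$ of $L_{i-1}$ outside the prefix has all its children inside the prefix. So $v$ comes after $z$, and no child of $v$ comes after $z$.

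Swap the houses of $v$ and $z$, whose values differ by some $g>0$. If $z$ is not a child of $v$, at least two edges of weight $c_i$ become shorter by $g$. The edge above $z$, and the edge above $v$ if there is one, each become longer by at most $g$. The envy thus changes by at most $(c_{i-1}+c_\ell-2c_i)g$. If $z$ is a child of $v$, then $i=\ell$ and the edge $vz$ keeps its length. The change is then at most $(c_{\ell-1}-c_\ell)g$, which is the same expression. By \eqref{eq:c}, this contradicts optimality. If $y_i(t)\le-b_i$, the symmetric argument applies to the rightmost vertex of $L_{i-1}$ inside the prefix. This proves the claim.

Let $\xi_i=x_i(t)-x_\ell(t)/m_i$. Then $\xi_\ell=0$ and $\xi_{i-1}=(\xi_i-y_i(t))/b_i$. At a checkpoint, the claim and downward induction give $|\xi_i|<1$ for all $i$. Every other $t$ lies between two checkpoints with the same value of $x_\ell$. Each $x_i$ is nondecreasing, so \eqref{eq:pace} holds at $t$ as well.
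\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trees}]
Form an acyclic digraph whose nodes are the integer vectors $(x_0,\dots,x_\ell)$ that satisfy $0\le x_i\le|L_i|$ and \eqref{eq:pace}. An arc increases one coordinate by one. A node with coordinate sum $t$, where $0<t<n$, has cost
\[
(h_{t+1}-h_t)\sum_{i=1}^{\ell}|x_i-b_ix_{i-1}|.
\]
The zero vector and the vector $(|L_0|,\dots,|L_\ell|)$ have cost zero. Paths between these two nodes correspond exactly to compressed layouts satisfying \eqref{eq:pace}. By \eqref{eq:envy}, the cost of a path is the envy of its layout. By Lemma~\ref{lem:pace}, a cheapest path is an optimal allocation.

Once $x_\ell$ is fixed, every other coordinate has at most two possible values. Since $2^\ell\le n$, there are $O(n^2)$ nodes, each described by $x_\ell$ and $\ell$ bits. The cost and outgoing arcs of a node can be found with $O(\ell)=O(\log n)$ operations. Dynamic programming now gives the stated bound.
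\end{proof}

\section{Conclusions}

On a vertex-transitive graph, knowing the house values is worth at most a constant factor, and with the group in hand an $O(\log n)$-approximation takes polynomial time. On complete binary trees the values do matter \cite{HMSVV}, and they can be used optimally in polynomial time.

The constant in Theorem~\ref{thm:main} and the exponent of the running time in Theorem~\ref{thm:alg} are very large, and we have not tried to optimize them. We leave open the best value of $C$, and whether Theorem~\ref{thm:alg} holds for unbounded degree when the group is not supplied.

\end{document}
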